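\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Mean ergodicity and growth of orbits]
{Mean ergodicity and growth of orbits under resolvent and Ces\`aro conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47A35, 47A10; Secondary: 46B09, 46B42}
\keywords{Kreiss resolvent condition, mean ergodicity, absolute Ces\`aro boundedness, Asplund spaces, type, martingale cotype}

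\begin{abstract}
We prove that a Kreiss bounded operator $T$ on a reflexive Banach space, or more generally on an Asplund space, satisfies $\|T^nx\|=o(n)$ for every $x$. Hence every uniformly Kreiss bounded operator on a reflexive space is mean ergodic, although $\|T^n\|$ may grow linearly. We also prove that every absolutely Ces\`aro bounded operator on $L^p$, $2<p<\infty$, is Ces\`aro square bounded, and that this fails on a uniformly convex Banach lattice of type $2$. The two positive results answer questions of Cuny.
\end{abstract}

\maketitle

\section{Introduction}

The mean ergodic theorem holds for power bounded operators on reflexive Banach spaces. This paper is concerned with what remains of it, and of the boundedness of the orbits, under weaker conditions on the resolvent or on the Ces\`aro means. Our starting point is the paper of Cuny \cite{Cu}, and the two questions raised there.

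\medskip

Throughout, $T$ is a bounded operator on a complex Banach space $X$, $\T$ is the unit circle with its normalized Haar measure, $R(\lambda,T)=(\lambda I-T)^{-1}$ and $M_n(T)=\frac1n\sum_{k=0}^{n-1}T^k$. The operator $T$ is \emph{Ces\`aro bounded} if the $M_n(T)$ are bounded, and \emph{mean ergodic} if they converge strongly. It is \emph{Kreiss bounded} if its spectrum lies in the closed unit disc and, for some $K$,
\begin{equation}\label{KB}
\|R(\lambda,T)\|\le \frac{K}{|\lambda|-1}\qquad \forall\, |\lambda|>1 .
\end{equation}
It is \emph{uniformly Kreiss bounded} if the same bound holds for all partial sums of the Neumann series. By \cite[Corollary 3.2]{MSZ}, this amounts to
\begin{equation}\label{UKB}
\sup_{n\ge1}\ \sup_{\gamma\in\T}\|M_n(\gamma T)\|<\infty .
\end{equation}
It is \emph{strongly Ces\`aro bounded} if, for some $C$,
\begin{equation}\label{SCB}
\Big\|\sum_{k=0}^{n-1}\gamma_kT^k\Big\|\le Cn\qquad \forall\, n\ge1,\ \forall\,\gamma_0,\dots,\gamma_{n-1}\in\T .
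\end{equation}
Finally, for $q\ge1$, it is \emph{$q$-absolutely Ces\`aro bounded} if, for some $C$,
\begin{equation}\label{ACB}
\frac1n\sum_{k=0}^{n-1}\|T^kx\|^q\le C\|x\|^q\qquad\forall\, n\ge1,\ \forall\, x\in X .
\end{equation}
One omits $q$ when $q=1$, and the case $q=2$ is also called \emph{Ces\`aro square boundedness}. We have \eqref{ACB} $\Rightarrow$ \eqref{SCB} $\Rightarrow$ \eqref{UKB} $\Rightarrow$ \eqref{KB}; see \cite{BBMP,CCEL} for the history of these conditions.

\medskip

Let $T$ be Kreiss bounded. Then $\|T^n\|=O(n)$, and this cannot be improved \cite{Sh}. On a reflexive space, a Ces\`aro bounded operator is mean ergodic exactly when $\|T^nx\|=o(n)$ for every $x$, so mean ergodicity is decided at this borderline. Montes-Rodr\'\i guez, S\'anchez-\'Alvarez and Zem\'anek \cite{MSZ} and Aleman and Suciu \cite{AS} asked whether \eqref{UKB} implies $\|T^n\|=o(n)$, which would give mean ergodicity on reflexive spaces. This implication was proved on Hilbert spaces in \cite{BBMP} and on UMD spaces in \cite{Cu}, where it has since been improved to $O(n^{1-\varepsilon})$ by Arnold \cite{A1}. It fails on general Banach spaces \cite[Proposition 1.6]{LL}. The ergodic problem on reflexive spaces was left open, and Cuny \cite[Section 3]{Cu} asked it even under the stronger condition \eqref{SCB}, and even for weak convergence.

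In Section 3 we solve this problem. \emph{Every Kreiss bounded operator on an Asplund space satisfies $\|T^nx\|=o(n)$ for all $x$, and so every uniformly Kreiss bounded operator on a reflexive space is mean ergodic.} The result cannot be reached through the norms $\|T^n\|$, which we show may grow linearly in this setting. Among spaces with an unconditional basis, the Asplund property is also necessary for the first assertion.

\medskip

Let now $T$ be absolutely Ces\`aro bounded. If $X$ is a Hilbert space, then $T$ is Ces\`aro square bounded \cite{CCEL}. Cuny \cite[Section 2]{Cu} asked whether, on $L^p$, it must be $\min(p,2)$-absolutely Ces\`aro bounded. Abbar, Arnold and Coine \cite{AAC} proved this, and more, for positive operators. For general operators the best result we know of is due to Arnold \cite{A2}: on a space of type $s\in(1,2]$, \eqref{ACB} holds for all $q<s$, and it holds for $q=s$ up to a factor $\log n$.

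In Section 2 we reach the endpoint for $p>2$. \emph{Every absolutely Ces\`aro bounded operator on $L^p$, $2<p<\infty$, is Ces\`aro square bounded.} This is not a consequence of type $2$. Indeed, \emph{for each $s\in(1,2]$ the endpoint $q=s$ fails on some uniformly convex Banach lattice of type $s$}, so that Arnold's range of exponents is optimal. The range $1<p<2$ of Cuny's question is not treated here.

The two sections can be read independently.

\section{Growth of the orbits for absolutely Ces\`aro bounded operators}

We first isolate the property of $L^p$ that will be used. By an \emph{ordered space} we mean a real Banach space $E$ with a closed convex cone $E_+$ such that $0\le u\le v$ implies $\|u\|\le\|v\|$. We write $(\varepsilon_i)$ for independent Rademacher variables, and $|S|$ for the Lebesgue measure of $S\subset\R$.

\medskip

{\bf Definition.} The space $X$ \emph{has a square function in} the ordered space $E$ if there are a map $\Phi:X\to E_+$ and $D\ge1$ such that, for all finite families $x_i\in X$, $\alpha_i\ge0$,
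\begin{equation}\label{square}
\frac1D\Big\|\sum_i\alpha_i\Phi(x_i)\Big\|^{1/2}\le\E\Big\|\sum_i\varepsilon_i\sqrt{\alpha_i}\,x_i\Big\|\le D\Big\|\sum_i\alpha_i\Phi(x_i)\Big\|^{1/2}.
\end{equation}

This property passes to subspaces. By Khintchine's inequality, $L^p$, $2<p<\infty$, has the square function $\Phi(x)=|x|^2$ in the real space $L^{p/2}$, which is uniformly convex.

\begin{theorem}\label{thm-square}
Assume that $X$ has a square function in a uniformly convexifiable ordered space $E$. Then every absolutely Ces\`aro bounded operator on $X$ is $(2+\varepsilon)$-absolutely Ces\`aro bounded for some $\varepsilon>0$.
\end{theorem}

We need two facts about $E$, both contained in Pisier's theorem \cite{Pi}. There are $\rho>1$ and $C_\rho$ such that independent centered $E$-valued variables satisfy
\begin{equation}\label{type}
\E\Big\|\sum_i\zeta_i\Big\|\le C_\rho\Big(\sum_i\E\|\zeta_i\|^\rho\Big)^{1/\rho}.
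\end{equation}
There are $q<\infty$ and $C_q$ such that every martingale $(\xi_k)$ with values in the unit ball of $E^*$ satisfies
\begin{equation}\label{cotype}
\sum_k\E\|\xi_{k+1}-\xi_k\|^q\le C_q .
\end{equation}

It is convenient to work in continuous time. Let $F:[0,\infty)\to E_+$ be a step function, with finitely many steps in each bounded interval. For a finite positive measure $\nu$ with compact support in $[0,\infty)$, put
\[
w(t)=\|F(t)\|,\qquad F_\nu(t)=\int F(u+t)\,d\nu(u).
\]
We call $F$ \emph{$A$-admissible} if, for all such $\nu$ and all $\ell>0$,
\begin{equation}\label{H}
\frac1\ell\int_0^\ell\|F_\nu(t)\|^{1/2}dt\le A\|F_\nu(0)\|^{1/2}.
\end{equation}

\begin{lemma}\label{lem-adm}
Assume \eqref{square}, and \eqref{ACB} with exponent $1$ and constant $C$. For every $x\in X$, the function $F(t)=\Phi(T^{\lfloor t\rfloor}x)$ is $6CD^2$-admissible.
\end{lemma}

\begin{proof}
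Put $\alpha_k=\nu([k,k+1))$ and $g_j=\|\sum_k\alpha_k\Phi(T^{k+j}x)\|^{1/2}$. Apply \eqref{ACB} to $\sum_k\varepsilon_k\sqrt{\alpha_k}T^kx$ and take expectations. By \eqref{square}, $\sum_{j<n}g_j\le CD^2ng_0$. Now $\|F_\nu(0)\|^{1/2}=g_0$ and $\|F_\nu(t)\|^{1/2}\le g_{\lfloor t\rfloor}+g_{\lfloor t\rfloor+1}$. So the left side of \eqref{H} is at most $2CD^2g_0$ if $\ell<1$, and at most $2CD^2g_0(\ell+2)/\ell$ if $\ell\ge1$.
\end{proof}

In the next lemma, (i) is a form of Cuny's randomized estimate \cite[Theorem 2.3]{Cu}, and (ii) is a form of Arnold's weak type estimate \cite{A2}. The random sampling follows the idea of Stein's maximal principle \cite{St}, as does Arnold's proof. Item (iii) is the additional information that we need.

\begin{lemma}\label{lem-three}
There are positive constants $C_1,C_2,c_1,c_2$, depending only on $A$ and $E$, such that the following hold for every $A$-admissible $F$ and all $\ell,\lambda>0$.

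(i) For every $\nu$, $\big\|\int_0^\ell F_\nu(t)\,dt\big\|\le C_1\ell\|F_\nu(0)\|$.

(ii) For every $u\ge0$, $|\{t\in[0,\ell]:w(u+t)\ge\lambda\}|\le C_2\ell\,w(u)/\lambda$.

(iii) Let $S\subset\{w\ge\lambda\}$ be a Borel set, and put
\[
m_\ell(u)=\frac\lambda\ell\,|S\cap[u+\ell,u+2\ell]|,\qquad W=c_1\lambda^{1-1/\rho}.
\]
There is $\xi^{(\ell)}$ in the unit ball of $E^*$, nonnegative on $E_+$, such that
\[
\xi^{(\ell)}(F(u))\ge c_2\,m_\ell(u)\qquad\text{whenever } m_\ell(u)\ge1\text{ and }w(u)\le W .
\]
\end{lemma}

\begin{proof}
Put $B=64A^2$. By \eqref{H} and Markov's inequality, the set
\[
G(\nu)=\{t\in[0,\ell]:\|F_\nu(t)\|\le B\|F_\nu(0)\|\}
\]
has measure at least $7\ell/8$.

Let $G=G(\nu)$, $\nu'=\nu*(\ell^{-1}\one_G\,dt)$ and $G'=G(\nu')$. Then
\[
\Big\|\frac1{\ell^2}\int(\one_G*\one_{G'})(t)F_\nu(t)\,dt\Big\|=\Big\|\frac1\ell\int_{G'}F_{\nu'}(t)\,dt\Big\|\le B^2\|F_\nu(0)\| .
\]
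On $[\ell/2,\ell]$ we have $\one_G*\one_{G'}\ge\ell/4$, so $\|\int_{\ell/2}^\ell F_\nu\|\le4B^2\ell\|F_\nu(0)\|$. Summing this over the scales $2^{-j}\ell$ gives (i).

\smallskip

Let $S$ and $m_\ell$ be as in (iii). Let $\nu$ be a finitely supported probability with $\sigma:=\lambda^{-1}\int m_\ell\,d\nu>0$. As $\sigma\le1$, the integer $M=\lceil1/\sigma\rceil$ is at most $2/\sigma$. Take independent pairs $(u_i,v_i)$, $1\le i\le M$, where $u_i$ has law $\nu$ and, given $u_i$, $v_i$ is uniform on $G(\delta_{u_i})$. Put $\zeta_i=F(u_i+v_i)$, so that $\|\zeta_i\|\le Bw(u_i)$. Let
\[
\pi(t)=\P\big(u_1+v_1+t\in S\cap[u_1+\ell,u_1+2\ell]\big).
\]
The conditional density of $v_1$ is at most $2/\ell$, whence $\pi(t)\le2\sigma$. By Fubini, $\int_0^{2\ell}\pi(t)\,dt=\ell\sigma$. The probability that some $u_i+v_i+t$ belongs to $S$ is at least
\[
1-(1-\pi(t))^M\ge1-e^{-\pi(t)/\sigma}\ge\frac{2\pi(t)}{5\sigma}.
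\]
Since the norm is monotone on $E_+$, it follows that
\[
\frac1{2\ell}\int_0^{2\ell}\E\Big\|\sum_iF(u_i+v_i+t)\Big\|^{1/2}dt\ge\frac{\lambda^{1/2}}5 .
\]
We apply \eqref{H} to $\sum_i\delta_{u_i+v_i}$ and use Jensen's inequality, to get
\begin{equation}\label{sample}
\E\Big\|\sum_{i=1}^M\zeta_i\Big\|\ge\frac{\lambda}{25A^2}.
\end{equation}

For $\nu=\delta_u$, the left side of \eqref{sample} is at most $2Bw(u)/\sigma$. Thus $m_\ell(u)\le50A^2Bw(u)$. Take $S=\{w\ge\lambda\}$ and sum over the scales $2^{-j}\ell$, $j\ge1$, to obtain (ii).

\smallskip

To prove (iii), let $\nu$ be supported in $U=\{m_\ell\ge1,\ w\le W\}$. Then $M\le2\lambda$, and \eqref{type} gives, for $c_1$ small enough,
\[
\E\Big\|\sum_i(\zeta_i-\E\zeta_i)\Big\|\le2C_\rho BW(2\lambda)^{1/\rho}\le\frac\lambda{50A^2}.
\]
Moreover $0\le\E\zeta_1\le\frac2\ell\int_0^\ell F_\nu$, so $\|\E\zeta_1\|\le2C_1\|F_\nu(0)\|$ by (i). Together with \eqref{sample}, this yields
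\[
\Big\|\int F\,d\nu\Big\|\ge c_2\int m_\ell\,d\nu,\qquad c_2:=\frac1{200A^2C_1}.
\]
By homogeneity, the convex set $\operatorname{conv}\{F(u)/m_\ell(u):u\in U\}+E_+$ misses the open ball of radius $c_2$. If $U\neq\emptyset$, the Hahn--Banach theorem provides a functional of norm one which is at least $c_2$ on this set, and hence nonnegative on $E_+$. If $U=\emptyset$, take $\xi^{(\ell)}=0$.
\end{proof}

The heart of the proof is that the weak type estimate (ii) is never sharp for large $\lambda$. If it were, the functionals $\xi^{(\ell)}$, read at a suitable random scale $\ell$, would generate a long martingale in the ball of $E^*$ all of whose increments are large.

\begin{proposition}\label{prop-key}
There is $\lambda>1$, depending only on $A$ and $E$, such that for every $A$-admissible $F$ and all $u\ge0$, $\ell>0$,
\begin{equation}\label{key}
|\{t\in[\ell,2\ell]:w(u+t)>\lambda w(u)\}|\le\frac\ell{2\lambda}.
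\end{equation}
\end{proposition}

\begin{proof}
If $w(u)=0$ this is clear from \eqref{H}. Otherwise $t\mapsto F(u+\ell t)/w(u)$ is $A$-admissible, so we may assume that $u=0$, $\ell=1$ and $w(0)=1$. By Lemma \ref{lem-three}(ii),
\begin{equation}\label{weak}
|\{t\in[0,2]:w(t)\ge h\}|\le2C_2/h\qquad\forall\, h>0 .
\end{equation}
Put $\theta=384C_1C_2$, and choose integers $L\ge2$ and $K$ with
\begin{equation}\label{choice}
L\ge\frac{16\theta}{c_2},\qquad K\Big(\frac{c_2}{16\theta}\Big)^q>C_q .
\end{equation}
Put $J=L^K$ and $h_j=48^j\max(48,8C_2)$ for $0\le j\le2J$. Finally, choose $\lambda>h_{2J}$ so large that $W=c_1\lambda^{1-1/\rho}\ge256\,C_2h_{2J}$.

Let $S$ be the interior of $\{t\in[1,2]:w(t)>\lambda\}$, which is a finite union of intervals. Let $\mu=\lambda\one_S\,dt$ and $\kappa=\mu(\R)$. We assume that \eqref{key} fails, so that $1/2<\kappa\le2C_2$, and we derive a contradiction.

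\medskip

\noindent\emph{Step 1: a tree of intervals.} Set
\[
\Omega_j=\{u\in\R:\ \mu((u,v))>h_j(v-u)\text{ for some }v>u\}.
\]
These sets are open, decrease with $j$, and contain $S$. By F.~Riesz's rising sun lemma, each component $I=(a,b)$ of $\Omega_j$ satisfies
\begin{equation}\label{sun}
\mu(I)=h_j|I|,\qquad\mu((a,v))\le h_j(v-a)\quad\forall\, v>a .
\end{equation}
Each component meets $S$, so there are finitely many. Since $\kappa/h_j\le1/4$, we have $\Omega_j\subset(3/4,2)$ and $|I|\le1/4$. In particular the interval $I^-=(a-|I|,a)$ lies in $[0,2]$. For $z\in S$, let $I_j(z)$ be the component of $\Omega_j$ that contains $z$.

\medskip

\noindent\emph{Step 2: two martingales.} Let $z$ be a random point with law $\mu/\kappa$, and let $i$ be independent of $z$ and uniform on $\{0,\dots,J-1\}$. From now on $\ell$ denotes the random scale
\[
\ell=|I_{2i+1}(z)| ,
\]
and $\xi=\xi^{(\ell)}$ is the functional given by Lemma \ref{lem-three}(iii) for $S$ and $\lambda$. It takes finitely many values.

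For $0\le k\le K$, let $[n_k,n_k')$ be the block containing $i$ in the partition of $[0,J)$ into consecutive blocks of length $L^{K-k}$. Let $\G_k$ be the $\sigma$-algebra generated by $n_k$ and $I_{2n_k}(z)$. This is a filtration. On an atom $\{n_k=n,\ I_{2n}(z)=I\}$ of $\G_k$, the variables $i$ and $z$ are conditionally independent, $i$ is uniform on $[n,n')$ where $n'=n+L^{K-k}$, and $z$ has law $\mu|_I/\mu(I)$. Define $\xi_k=\E(\xi\,|\,\G_k)$ and, on this atom,
\[
V_k=\frac1{\mu(I)}\int_{I\setminus\Omega_{2n'}}F(u)\,du\in E_+ .
\]
Let $[m,m')$ run over the $L$ sub-blocks of $[n,n')$, and $I'$ over the components of $\Omega_{2m}$ contained in $I$. The sets $I'\setminus\Omega_{2m'}$ partition $I\setminus\Omega_{2n'}$, and the atom of $\G_{k+1}$ given by $(m,I')$ has conditional probability $\mu(I')/(L\mu(I))$. Therefore
\begin{equation}\label{mart}
\E(V_{k+1}\,|\,\G_k)=V_k/L .
\end{equation}

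\medskip

\noindent\emph{Step 3: good atoms.} Let $\A_k\in\G_k$ be the union of the atoms $(n,I)$ on which
\[
h_{2J}\,|I\cap\{w>W\}|\le\mu(I)/8\qquad\text{and}\qquad\|V_k\|\le\theta .
\]
We claim that $\P(\A_k)\ge3/4$. Condition on $n_k=n$. Each component $I$ of $\Omega_{2n}$ then has probability $\mu(I)/\kappa\le2\mu(I)$. By \eqref{weak}, the first requirement fails with probability at most $32C_2h_{2J}/W\le1/8$.

Suppose that the second fails for $I$, and write $h=h_{2n}$. Then $\|\int_IF\|>\theta h|I|$. For $u\in I^-$ we have $I\subset[u,u+2|I|]$, so Lemma \ref{lem-three}(i) gives $w(u)>\theta h/(2C_1)$. By \eqref{weak}, the union of these $I^-$ has measure at most $4C_1C_2/(\theta h)$. Vitali's covering lemma, applied to the intervals $(a-|I|,b)$, shows that the total length of these $I$ is at most six times as large. So the second requirement fails with probability at most $48C_1C_2/\theta=1/8$. This proves the claim.

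\medskip

\noindent\emph{Step 4: a lower bound.} We show that
\begin{equation}\label{lower}
\xi_k(V_k)\ge c_2/4\qquad\text{on }\A_k .
\end{equation}
Fix an atom $(n,I)$ in $\A_k$, with $I=(a,b)$, and a value of $(i,z)$ in it. Let $\mu'$ be the restriction of $\mu$ to those components of $\Omega_{2i+1}$ that lie in $I$ and have length at most $\ell$. Put
\[
m'(u)=\mu'([u+\ell,u+2\ell])/\ell\le m_\ell(u).
\]
The components in question which meet $[u+\ell,u+2\ell]$ lie in an interval of length $3\ell$. As $i<n'$, \eqref{sun} gives
\[
m'\le3h_{2i+1}\le\tfrac3{48}h_{2n'}\le h_{2J}.
\]
As $i\ge n$, it also gives $\ell\le\mu(I)/h_{2i+1}\le\mu(I)/(48h_{2n})$. By Fubini and \eqref{sun},
\[
\int_Im'\ge\mu'(I)-\mu((a,a+2\ell))\ge\mu'(I)-\tfrac2{48}\mu(I).
\]
Since $h_{2n'}|I\cap\Omega_{2n'}|=\mu(I)$ and $|I|\le\mu(I)/48$, we also have
\[
\int_{I\cap\Omega_{2n'}}m'\le\tfrac3{48}\mu(I),\qquad
\int_{I\cap\{m_\ell<1\}}m'\le\tfrac1{48}\mu(I),\qquad
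\int_{I\cap\{w>W\}}m'\le\tfrac18\mu(I).
\]
Off the last two of these three sets, $\xi(F(u))\ge c_2m'(u)$, and $\xi(F(u))\ge0$ everywhere. Hence
\[
\xi(V_k)\ge c_2\Big(\frac{\mu'(I)}{\mu(I)}-\frac14\Big).
\]
Now $\mu'(I)/\mu(I)$ is the probability that an independent point $z'$, of law $\mu|_I/\mu(I)$, satisfies $|I_{2i+1}(z')|\le|I_{2i+1}(z)|$. By the symmetry between $z$ and $z'$, its mean over the atom is at least $1/2$. This proves \eqref{lower}.

\medskip

\noindent\emph{Step 5: conclusion.} Let $0\le k<K$ and $\A=\A_k\cap\A_{k+1}$, so that $\P(\A)\ge1/2$. By \eqref{lower}, $\E(\one_\A\,\xi_{k+1}(V_{k+1}))\ge c_2/8$. By positivity, \eqref{mart} and \eqref{choice},
\[
\E\big(\one_\A\,\xi_k(V_{k+1})\big)\le\E\big(\one_{\A_k}\xi_k(V_{k+1})\big)=\frac1L\E\big(\one_{\A_k}\xi_k(V_k)\big)\le\frac\theta L\le\frac{c_2}{16}.
\]
Since $\|V_{k+1}\|\le\theta$ on $\A$, we conclude that $\E\|\xi_{k+1}-\xi_k\|\ge c_2/(16\theta)$ for every $k<K$. In view of \eqref{choice}, this contradicts \eqref{cotype}.
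\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-square}]
Take $F$ as in Lemma \ref{lem-adm} and $\lambda$ as in Proposition \ref{prop-key}; note that $\lambda$ does not depend on $x$. Summing over dyadic scales, we see that \eqref{key} also holds with $[0,\ell]$ in place of $[\ell,2\ell]$. Fix $n\ge1$ and put, for $k\ge0$,
\[
S_k=\{t\in[0,n):w(t)>\lambda^kw(0)\}.
\]
Let $[a,b)$ be a maximal interval of $S_k$. Then $a\ge1$, and $w(u)\le\lambda^kw(0)$ for $u\in[a-1,a)$. Hence $|S_{k+1}\cap[a,b)|\le(b-u)/(2\lambda)$. Letting $u\uparrow a$ and summing over the intervals, we get $|S_{k+1}|\le|S_k|/(2\lambda)$, so $|S_k|\le n(2\lambda)^{-k}$. If $\delta>0$ and $\lambda^\delta<2$, then
\[
\frac1n\sum_{j=0}^{n-1}w(j)^{1+\delta}\le w(0)^{1+\delta}\Big(1+\lambda^{1+\delta}\sum_{k\ge0}(\lambda^\delta/2)^k\Big).
\]
By \eqref{square}, $w(j)$ is comparable to $\|T^jx\|^2$. The theorem follows, with $\varepsilon=2\delta$.
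\end{proof}

\begin{corollary}\label{cor-Lp}
Let $2<p<\infty$. An operator on a closed subspace of $L^p(\Omega,\mu)$ is absolutely Ces\`aro bounded if and only if it is Ces\`aro square bounded.
\end{corollary}

\begin{remark}\label{rem-ext}
1. The exponent $2$ is optimal: for each $r>2$, the examples of \cite[Proposition 2.8]{Cu} include an absolutely Ces\`aro bounded operator on $L^p(\T)$ which is not $r$-absolutely Ces\`aro bounded.

2. The theorem applies to every Banach lattice of finite cotype that is $p$-convex for some $p>2$. Take $\Phi(x)=|x|^2$ and, for $E$, the $2$-concavification of $X$; see \cite[Vol.~II, 1.d.6, 1.d.8 and 1.f.1]{LT}.

3. It also applies to the Schatten classes $S^p$, $2<p<\infty$. Take $\Phi(x)=x^*x+xx^*$ and, for $E$, the self-adjoint part of $S^{p/2}$. Then \eqref{square} is the noncommutative Khintchine inequality \cite{LPP}.
\end{remark}

We next show that type alone does not give the endpoint. The case $s=2$ also shows that one cannot take $p=2$ in Remark \ref{rem-ext}(2).

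\begin{theorem}\label{thm-counter}
Let $1<s\le2$. There exist a uniformly convexifiable Banach lattice $X$, which is $s$-convex and of type $s$, and a positive absolutely Ces\`aro bounded operator on $X$ which is not $s$-absolutely Ces\`aro bounded.
\end{theorem}

The construction uses a variant of James's tree norm \cite{Ja}. Consider a finite disjoint union of finite complete binary trees. Write $\beta\preceq\alpha$ if $\beta$ is $\alpha$ or an ancestor of $\alpha$, and let $\alpha^-$ be the parent of $\alpha$. A \emph{chain} is a totally ordered set of vertices. For a nonnegative family $a=(a_\alpha)$, put
\[
[a]=\max\Big(\sum_j\Big(\sum_{\alpha\in\mathcal C_j}a_\alpha\Big)^3\Big)^{1/3},
\]
the maximum being over families of disjoint chains $\mathcal C_j$. By H\"older's inequality, $[a]$ is the maximum of $\sum_\alpha a_\alpha u_\alpha$ over all $u=\max_jc_j\one_{\mathcal C_j}$, where the $\mathcal C_j$ are arbitrary chains, $c_j\ge0$ and $\sum_jc_j^{3/2}\le1$. Thus $[\,\cdot\,]$ is monotone and sublinear. If $u,u'$ have this form and $c^{3/2}+c'^{3/2}=1$, then so does $\max(cu,c'u')$. Hence
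\begin{equation}\label{super}
[a+a']^3\ge[a]^3+[a']^3 .
\end{equation}

\begin{lemma}\label{lem-tree}
Let $(t_\alpha)$ be independent random variables indexed by the non-root vertices. Let each $a_\alpha$ be a bounded nonnegative function of $(t_\beta)_{\beta\preceq\alpha}$, constant if $\alpha$ is a root, whose mean with respect to $t_\alpha$ is otherwise $a_{\alpha^-}/2$. Let $\sigma$ be the sum of $a$ over the roots. Then $\P([a]>\lambda)\le C\sigma/\lambda$ for all $\lambda>0$, with $C$ an absolute constant.
\end{lemma}

\begin{proof}
List the vertices in depth-first order, left child first, and reveal the $t_\alpha$ in this order. Let $M$ be the martingale of conditional expectations of the sum of $a$ over the leaves. It is nonnegative and starts at $\sigma$, and its increment at a non-root vertex $\alpha$ is $a_\alpha-a_{\alpha^-}/2$. Just after $\alpha$ is visited, $M$ is at least $a_\alpha+\frac12\sum a_\beta$, the sum being over the $\beta$ whose left child is $\preceq\alpha$. Let $M'$ be the martingale obtained from the mirror order. The largest sum $H$ of $a$ along a chain is then at most $2(\max M+\max M')$, and Doob's inequality gives
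\begin{equation}\label{height}
\P(H>\lambda)\le8\sigma/\lambda .
\end{equation}

Let $\Sigma$ be the $\ell^2$ norm of the increments of $M$. By Burkholder's inequality \cite[Theorem 3.1]{Bu}, $\P(\Sigma>\lambda)\le3\sigma/\lambda$. The formula for the increments gives $\|a\|_2\le\sigma+\Sigma+\|a\|_2/\sqrt2$, so $\|a\|_2\le4(\sigma+\Sigma)$. Hence
\begin{equation}\label{ltwo}
\P(\|a\|_2>\lambda)\le32\sigma/\lambda,\qquad\E\min(\|a\|_2,\lambda)^2\le64\sigma\lambda .
\end{equation}

Let $H_\alpha$ be the largest sum of $a$ along a chain in the subtree rooted at $\alpha$. Telescoping the cubes of the tail sums along each chain, we get $[a]^3\le3\sum_\alpha a_\alpha H_\alpha^2$. Let $\chi_\alpha$ be the indicator of the event that the sum of $a_\beta^2$, over the vertices listed up to and including $\alpha$, is at most $\lambda^2$. On $\{H\le\lambda,\ \|a\|_2\le\lambda\}$ we have
\[
[a]^3\le Y:=3\sum_\alpha\chi_\alpha a_\alpha\min(H_\alpha,\lambda)^2 .
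\]
Condition on the variables revealed up to $\alpha$, and apply \eqref{height} to the subtree rooted at $\alpha$. The conditional mean of $\min(H_\alpha,\lambda)^2$ is at most $16\lambda a_\alpha$. Therefore
\[
\E Y\le48\lambda\,\E\sum_\alpha\chi_\alpha a_\alpha^2\le48\lambda\,\E\min(\|a\|_2,\lambda)^2\le48\cdot64\,\sigma\lambda^2 .
\]
We conclude by Markov's inequality, \eqref{height} and \eqref{ltwo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Fix $J\ge1$. Consider the complete binary tree of depth $J$, with root $o$, and list its other vertices $\alpha_1,\dots,\alpha_d$ in depth-first order. Let $\Gamma=(\R/\Z)^d$, with coordinates $t_k=t_{\alpha_k}$, and let $\tau_tf=f(\cdot-t)$. Put $e_o=1$ and, for $f\ge0$ in $L^1(\Gamma)$,
\[
e_\alpha(t)=\prod_{o\ne\beta\preceq\alpha}2\cdot\one_{[0,1/4)}(t_\beta),\qquad N(f)=\Big[\Big(\int_\Gamma fe_\alpha\Big)_\alpha\Big].
\]

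\medskip

\noindent\emph{Step 1: partial averages.} Let $1\le k\le d$. Suppose that $t_1=\dots=t_{k-1}=0$, that $t_k$ is fixed, and that $t_{k+1},\dots,t_d$ are independent and uniform. We claim that
\begin{equation}\label{partial}
\E\,N(\tau_tf)^{1/s}\le C_sN(f)^{1/s},
\end{equation}
where $C_s\ge1$ depends only on $s$.

Put $a_\alpha=\int(\tau_tf)e_\alpha$ and $\mathcal S=\{o,\alpha_1,\dots,\alpha_k\}$. On $\mathcal S\setminus\{\alpha_k\}$ we have $a_\alpha=\int fe_\alpha$, and $a_{\alpha_k}\le2a_{\alpha_k^-}\le2N(f)$. Hence $[a\one_{\mathcal S}]\le3N(f)$. The complement of $\mathcal S$ is a union of complete binary trees, each of whose roots is a child of some $\beta\preceq\alpha_k$. So the sum $\sigma$ of $a$ over these roots satisfies
\[
\E\sigma\le\sum_{\beta\preceq\alpha_k}a_\beta\le3N(f).
\]
Lemma \ref{lem-tree}, applied conditionally on the coordinates of these roots, gives $\P([a\one_{\mathcal S^c}]>\lambda)\le3CN(f)/\lambda$. As $s>1$, \eqref{partial} follows.

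\medskip

\noindent\emph{Step 2: the space $X_J$.} For $t$ uniform on $\Gamma$, let $Z_j$ be the number of vertices $\alpha$ of depth $j$ with $e_\alpha(t)\ne0$. Then $\E Z_j=2^{-j}$ and
\[
\E Z_j^2=2^{-j}\Big(1+\sum_{i=1}^j2^{i-1}4^{-i}\Big)\le\tfrac32\,2^{-j}.
\]
Hence $\P(Z_j>0)\ge\frac23\,2^{-j}$, and
\[
\int_\Gamma[(e_\alpha(t))_\alpha]\,dt\ge\E\max_\alpha e_\alpha\ge\sum_{j=1}^J2^{j-1}\P(Z_j>0)\ge J/3 .
\]
On the other hand, $[(e_\alpha(t))_\alpha]=1$ near the point $t^0=(\frac12,\dots,\frac12)$.

Let $\phi>0$ and $\psi\ge0$ be continuous probability densities on $\Gamma$. Let $X_J$ be $L^s(\Gamma)$ with the equivalent lattice norm
\[
\|x\|=N(\phi*|x|^s)^{1/s},
\]
and let $x_J=\psi^{1/s}$. The $e_\alpha$ are bounded and continuous almost everywhere. So, if $\phi$ and $\psi$ are sufficiently concentrated near $0$ and $t^0$ respectively,
\begin{equation}\label{big}
\|x_J\|^s\le2,\qquad\int_\Gamma\|\tau_tx_J\|^s\,dt\ge J/4 .
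\end{equation}
Since $N$ is sublinear, $X_J$ is $s$-convex with constant $1$. By \eqref{super}, it satisfies a lower $3s$-estimate with constant $1$. Convolution commutes with translations, so \eqref{partial} gives $\E\|\tau_tx\|\le C_s\|x\|$ for $t$ as in Step 1.

\medskip

\noindent\emph{Step 3: the operator $T_J$.} Choose an integer $Q\ge2$ such that $\tau_t\phi\le2\phi$ whenever $\max_k|t_k|\le1/Q$. For such $t$ we have $\|\tau_t\|\le2$ on $X_J$. Let $\omega=(Q^{-d},\dots,Q^{-1})\in\R^d$ and $U=\tau_\omega$, so that $U^{Q^d}=I$. If $m<Q^d$ has digits $m_0,\dots,m_{d-1}$ in base $Q$, then $m\omega$ lies, modulo $\Z^d$, in the cube
\[
\prod_{k=1}^d\Big[\frac{m_{d-k}}Q,\frac{m_{d-k}+1}Q\Big).
\]
These cubes tile $\Gamma$, and for $t$ in the cube of $m$ the norms $\|\tau_tx\|$ and $\|U^mx\|$ differ by a factor at most $2$.

It follows from Step 2, with $k=d-i$, that the average of $\|U^mx\|$ over $0\le m<bQ^i$ is at most $2C_s\|x\|$, for $1\le b\le Q$ and $0\le i<d$. For every $n$, the interval $[n,2n]$ contains such a number $bQ^i$ or a multiple of $Q^d$. Hence $U$ is absolutely Ces\`aro bounded with constant $4C_s$. By \eqref{big}, the average of $\|U^mx_J\|^s$ over $0\le m<Q^d$ is at least $J/16$.

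For an integer $R_J\ge2$, to be chosen below, put
\[
T_J=e^{-1/(R_JQ^d)}\,\tau_{\omega/R_J}.
\]
The norms $\|\tau_{m\omega/R_J}x\|$ and $\|U^{\lfloor m/R_J\rfloor}x\|$ differ by a factor at most $2$. Consequently:
\begin{itemize}
\item[(a)] $T_J$ is absolutely Ces\`aro bounded with constant $16C_s$;
\item[(b)] there is an integer $R_J'\ge R_J$ such that $\|T_J^m\|\le2$ for $m\notin[R_J,R_J')$;
\item[(c)] the average of $\|T_J^mx_J\|^s$ over $0\le m<R_JQ^d$ is at least $J/(64e^2)$.
\end{itemize}

\medskip

\noindent\emph{Step 4: the direct sum.} Choose the $R_J$ inductively so that $R_{J+1}\ge2R_J'$. Let $X$ be the $\ell^s$ sum of the $X_J$, and let $T=\bigoplus_JT_J$. The lattice $X$ is $s$-convex and satisfies a lower $3s$-estimate. Hence it is $r$-concave for $r>3s$, has type $s$, and has an equivalent uniformly convex lattice norm \cite[Vol.~II, 1.f.7, 1.f.3 and 1.f.1]{LT}. For $y=(y_J)\in X$, (a) and (b) give
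\[
\sum_{m<n}\|T^my\|\le2n\|y\|+16C_s\sum_{J:\,R_J<n}\min(n,R_J')\,\|y_J\|\le(2+32C_s)\,n\|y\| .
\]
So $T$ is absolutely Ces\`aro bounded. By (c) and \eqref{big}, it is not $s$-absolutely Ces\`aro bounded.
\end{proof}

\noindent{\bf Question.} Is every absolutely Ces\`aro bounded operator on a UMD space of type $2$ Ces\`aro square bounded?

\section{Growth of the orbits for Kreiss bounded operators}

Nevanlinna \cite{Ne} proved that a Kreiss bounded operator satisfies $\|T^n\|=o(n)$ when $\sigma(T)\cap\T$ has measure zero; see also \cite{AS}. We show that, for individual orbits, the only part of the spectrum that matters is the set of unimodular eigenvalues of $T^*$. On a large class of spaces this set is automatically small.

\medskip

{\bf Definition.} A Banach space is an \emph{Asplund space} if each of its separable subspaces has a separable dual.

\medskip

Reflexive spaces and spaces with separable dual, such as $c_0$, are Asplund spaces.

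\begin{theorem}\label{thm-kreiss}
Let $T$ satisfy \eqref{KB} on a Banach space $X$. For every $x\in X$,
\begin{equation}\label{dist}
\limsup_{n\to\infty}\frac{\|T^nx\|}n\le eK\int_\T\operatorname{dist}\big(x,(\zeta I-T)X\big)\,d\zeta .
\end{equation}
Moreover, $\|T^nx\|=o(n)$ for every $x\in X$ in each of the following cases:

(i) the eigenvalues of $T^*$ in $\T$ form a set of measure zero;

(ii) $X$ is an Asplund space.
\end{theorem}

\begin{proof}
Denote by $d(\zeta)$ the integrand in \eqref{dist}. It is an infimum of continuous functions, so it is measurable. For $r>1$, $\zeta\in\T$ and $y\in X$,
\[
R(r\zeta,T)(\zeta I-T)y=y-(r-1)\zeta R(r\zeta,T)y ,
\]
and the right side has norm at most $(1+K)\|y\|$. Hence
\[
(r-1)\|R(r\zeta,T)x\|\le K\|x-(\zeta I-T)y\|+(r-1)(1+K)\|y\| .
\]
Letting $r\downarrow1$ and taking the infimum over $y$, we obtain
\begin{equation}\label{radial}
\limsup_{r\downarrow1}\,(r-1)\|R(r\zeta,T)x\|\le Kd(\zeta)\qquad\forall\,\zeta\in\T .
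\end{equation}
By the Neumann series, $T^nx=\int_\T(r\zeta)^{n+1}R(r\zeta,T)x\,d\zeta$. With $r=1+1/n$, this gives
\[
\frac{\|T^nx\|}n\le\Big(1+\frac1n\Big)^{n+1}\int_\T(r-1)\|R(r\zeta,T)x\|\,d\zeta .
\]
The integrand is bounded by $K\|x\|$, so \eqref{dist} follows from \eqref{radial} and the reverse Fatou lemma.

If $\zeta$ is not an eigenvalue of $T^*$, then $\zeta I-T$ has dense range and $d(\zeta)=0$. This settles case (i).

Let $X$ be an Asplund space. The closed span of the orbit of $x$ is separable and invariant under $T$. By the Neumann series, it is also invariant under $R(\lambda,T)$ for $|\lambda|>1$. Restricting $T$ to it, we may assume that $X^*$ is separable. Let $\varphi,\varphi'$ be unit eigenvectors of $T^*$ for distinct eigenvalues $\zeta,\zeta'\in\T$. Then
\[
(r-1)R(r\zeta,T^*)(\varphi-\varphi')=\bar\zeta\varphi-\frac{r-1}{r\zeta-\zeta'}\,\varphi'\ \longrightarrow\ \bar\zeta\varphi\qquad(r\downarrow1).
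\]
Since $T^*$ satisfies \eqref{KB}, we get $\|\varphi-\varphi'\|\ge1/K$. By separability, $T^*$ has at most countably many eigenvalues in $\T$, and case (i) applies.
\end{proof}

\begin{remark}
1. The separation of eigenvectors is the argument of Jamison \cite{Jam} for power bounded operators. Bonilla and M\"uller \cite{BM} proved the related fact that a Kreiss bounded operator on a reflexive space has no residual spectrum in $\T$.

2. Case (i) puts no restriction on $X$. It covers, for instance, all hypercyclic Kreiss bounded operators, since the adjoint of a hypercyclic operator has no eigenvalue.
\end{remark}

\begin{corollary}\label{cor-met}
Let $X$ be a reflexive Banach space. A Kreiss bounded operator on $X$ is mean ergodic if and only if it is Ces\`aro bounded. If $T$ is uniformly Kreiss bounded, and in particular if $T$ is strongly Ces\`aro bounded, then $\gamma T$ and $\gamma T^*$ are mean ergodic for every $\gamma\in\T$.
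\end{corollary}

\begin{proof}
On a reflexive space, mean ergodicity is equivalent to Ces\`aro boundedness together with $T^nx/n\to0$ for all $x$; see \cite[Section 2.1]{Kr}. The latter condition holds by Theorem \ref{thm-kreiss}. For the second assertion, note that \eqref{UKB} passes to $\gamma T$ and $\gamma T^*$.
\end{proof}

\begin{remark}
On reflexive spaces, the corollary contains the known mean ergodic theorems for absolutely Ces\`aro bounded operators \cite{BBMP}, for uniformly Kreiss bounded operators with peripheral spectrum of measure zero \cite[Corollary 5.17]{CCEL}, and those of \cite[Section 3]{Cu}. It also contains \'Emilion's theorem \cite{Em}, because a positive Ces\`aro bounded operator on a Banach lattice satisfies \eqref{SCB} \cite[Proposition 5.13]{CCEL}.
\end{remark}

In the absence of eigenvalues, the uniform Kreiss condition turns out to be equivalent to an ergodic theorem of Wiener--Wintner type.

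\begin{corollary}
Let $T$ be an operator on a reflexive space $X$, with no eigenvalue in $\T$. Then $T$ is uniformly Kreiss bounded if and only if
\[
\lim_{n\to\infty}\ \sup_{\gamma\in\T}\|M_n(\gamma T)x\|=0\qquad\forall\, x\in X .
\]
\end{corollary}

\begin{proof}
The condition implies \eqref{UKB} by the uniform boundedness principle. Conversely, let $C$ be the supremum in \eqref{UKB}. By Corollary \ref{cor-met}, each $\gamma T$ is mean ergodic. It has no nonzero fixed point, so $I-\gamma T$ has dense range. Fix $x\in X$ and $\varepsilon>0$. By compactness of $\T$, there is a finite set $Y\subset X$ such that, for each $\gamma\in\T$, some $y\in Y$ satisfies $\|x-(I-\gamma T)y\|<\varepsilon$. Then
\[
\sup_{\gamma\in\T}\|M_n(\gamma T)x\|\le C\varepsilon+\max_{y\in Y}\frac{\|y\|+\|T^ny\|}n ,
\]
and the last term tends to $0$ by Theorem \ref{thm-kreiss}.
\end{proof}

We end by showing that Theorem \ref{thm-kreiss} is sharp. First, its conclusion holds neither in operator norm nor with a rate. An example of linear growth under \eqref{UKB}, on a general Banach space, is given in \cite{LL}.

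\begin{proposition}
There is a strongly Ces\`aro bounded operator $T$ on a separable reflexive space such that $\|T^n\|\ge n+1$ for all $n$. For every positive sequence $\delta_n\to0$, some $x$ satisfies $\limsup_n\|T^nx\|/(n\delta_n)=\infty$.
\end{proposition}

\begin{proof}
For $a=(a_0,\dots,a_{N-1})\in\C^N$, put $a_k^*=\max_{j\ge k}|a_j|$, $a_N^*=0$ and $\|a\|=\sum_ka_k^*$. This is a truncation of the norm of Beurling's algebra $A^*$. Let $S_Na=(0,a_0,\dots,a_{N-2})$. Testing on $(1,0,\dots,0)$ gives $\|S_N^n\|\ge n+1$ for $n<N$.

We can write
\[
a=\sum_{m=1}^N(a_{m-1}^*-a_m^*)\,b^{(m)},\qquad\sum_{m=1}^Nm\,(a_{m-1}^*-a_m^*)=\|a\| ,
\]
where $b^{(m)}_j=a_j/a_j^*$ if $j<m$ and $a_j^*\ne0$, and $b_j^{(m)}=0$ otherwise. For $\gamma_k\in\T$, the vector $\sum_{k<n}\gamma_kS_N^kb^{(m)}$ is supported in $[0,m+n)$, and its entries are bounded by $\min(m,n)$. Its norm is thus at most $2mn$. So $S_N$ satisfies \eqref{SCB} with $C=2$.

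Take for $T$ the direct sum of the $S_N$ on the $\ell^2$ sum of these spaces. The last assertion follows from the uniform boundedness principle.
\end{proof}

Second, the assumption on $X$ is the right one in the presence of an unconditional basis.

\begin{proposition}
Let $X$ have an unconditional basis. Then $X$ is an Asplund space if and only if every Kreiss bounded operator $T$ on $X$ satisfies $\|T^nx\|=o(n)$ for all $x\in X$.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{thm-kreiss}. If $X$ is not Asplund, the basis is not shrinking, and $X$ contains a complemented copy of $\ell^1$ by James's theorem \cite[Vol.~I, Section 1.c]{LT}. As we may extend an operator by $0$ on a complement, it suffices to give an example on $\ell^1$. We use a variant of the example of Shields \cite{Sh}.

Let $\mathcal B$ be the space of analytic functions on the unit disc $\mathbb D$ for which
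\[
\|f\|=|f(0)|+|f'(0)|+\int_{\mathbb D}|f''|\,dA<\infty ,
\]
where $dA$ is normalized area. Multiplication is continuous on $\mathcal B$ \cite{AFP}. The Bergman space $A^1$ is isomorphic to $\ell^1$ \cite{LP}, and hence so is $\mathcal B$. Since $\int_{\mathbb D}|\lambda-z|^{-3}dA\le C/(|\lambda|-1)$ for $|\lambda|>1$, multiplication by $z$ is Kreiss bounded on $\mathcal B$. The orbit of the constant $1$ satisfies $\|z^n\|=2(n-1)$ for $n\ge2$.
\end{proof}

\noindent{\bf Question.} Let $X$ be reflexive, and assume that $\gamma T$ is Ces\`aro bounded for every $\gamma\in\T$, with no uniformity in $\gamma$. Must $T$ be mean ergodic?

\begin{thebibliography}{99}

\bibitem{AAC} A. Abbar, L. Arnold and C. Coine, \emph{On absolutely Ces\`aro bounded operators}, arXiv:2609.24601.

\bibitem{AS} A. Aleman and L. Suciu, \emph{On ergodic operator means in Banach spaces}, Integral Equations Operator Theory 85 (2016), 259--287.

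\bibitem{AFP} J. Arazy, S. D. Fisher and J. Peetre, \emph{M\"obius invariant function spaces}, J. Reine Angew. Math. 363 (1985), 110--145.

\bibitem{A1} L. Arnold, \emph{Polynomial gaps below linear growth for Kreiss bounded semigroups and operators}, arXiv:2608.13397.

\bibitem{A2} L. Arnold, \emph{Self-improvement for absolutely Ces\`aro bounded operators}, arXiv:2610.00271.

\bibitem{BBMP} T. Berm\'udez, A. Bonilla, V. M\"uller and A. Peris, \emph{Ces\`aro bounded operators in Banach spaces}, J. Anal. Math. 140 (2020), 187--206.

\bibitem{BM} A. Bonilla and V. M\"uller, \emph{Kreiss bounded and uniformly Kreiss bounded operators}, Rev. Mat. Complut. 34 (2021), 469--487.

\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{CCEL} G. Cohen, C. Cuny, T. Eisner and M. Lin, \emph{Resolvent conditions and growth of powers of operators}, J. Math. Anal. Appl. 487 (2020), 124035.

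\bibitem{Cu} C. Cuny, \emph{Resolvent conditions and growth of powers of operators on $L^p$ spaces}, Pure Appl. Funct. Anal. 5 (2020), 1025--1038.

\bibitem{Em} R. \'Emilion, \emph{Mean-bounded operators and mean ergodic theorems}, J. Funct. Anal. 61 (1985), 1--14.

\bibitem{Ja} R. C. James, \emph{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. 80 (1974), 738--743.

\bibitem{Jam} B. Jamison, \emph{Eigenvalues of modulus $1$}, Proc. Amer. Math. Soc. 16 (1965), 375--377.

\bibitem{Kr} U. Krengel, \emph{Ergodic theorems}, de Gruyter, Berlin, 1985.

\bibitem{LL} Jian Li and Jie Li, \emph{Power growth of mean-L-stable operators on Banach spaces}, arXiv:2608.09694.

\bibitem{LP} J. Lindenstrauss and A. Pe\l czy\'nski, \emph{Contributions to the theory of the classical Banach spaces}, J. Funct. Anal. 8 (1971), 225--249.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I, II}, Springer, Berlin, 1977 and 1979.

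\bibitem{LPP} F. Lust-Piquard and G. Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. 29 (1991), 241--260.

\bibitem{MSZ} A. Montes-Rodr\'\i guez, J. S\'anchez-\'Alvarez and J. Zem\'anek, \emph{Uniform Abel--Kreiss boundedness and the extremal behaviour of the Volterra operator}, Proc. London Math. Soc. 91 (2005), 761--788.

\bibitem{Ne} O. Nevanlinna, \emph{On the growth of the resolvent operators for power bounded operators}, Banach Center Publ. 38 (1997), 247--264.

\bibitem{Pi} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem{Sh} A. L. Shields, \emph{On M\"obius bounded operators}, Acta Sci. Math. (Szeged) 40 (1978), 371--374.

\bibitem{St} E. M. Stein, \emph{On limits of sequences of operators}, Ann. of Math. 74 (1961), 140--170.

\end{thebibliography}

\end{document}
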